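# A short proof of Demeter's divergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demeter proved that triple Furstenberg averages of $L^p$ functions can diverge almost everywhere, and that the trilinear Hilbert transform is unbounded, when $p<1.2789\ldots$. We give a one-page proof of the ergodic theorem. It uses hexadecimal digits, the first entry time into a small set, and the Borel–Cantelli lemma. The proof covers a larger range of $p$, uses a single function, and gives $\lim=\infty$ in place of $\limsup=\infty$. Demeter's theorems on the trilinear Hilbert transform and on cubic averages follow in a few more lines each, also in larger ranges.

## 1. Introduction

Throughout, $T$ is an ergodic measure-preserving transformation of a nonatomic probability space $(X,\mu)$. It need not be invertible.

### Known results

Put
$$p_0=1+\frac{\log_6 2}{1+\log_6 2}=1+\log_{12}2=1.2789\ldots$$
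The main theorem of Demeter [2] states that, for invertible $T$ and $p<p_0$, there are $F,G,H\in L^p(X)$ with
$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N F(T^nx)\,G(T^{2n}x)\,H(T^{3n}x)=\infty\quad\text{for a.e. }x.$$
Nonatomicity is implicit in his statement and is assumed in his appendix. It is necessary: an invertible ergodic system with an atom is a finite cycle of atoms, on which every measurable function is essentially bounded.

For the same $p$, Demeter showed that the trilinear Hilbert transform
$$H_3(f_1,f_2,f_3)(x)=\mathrm{p.v.}\int_{\mathbb R}f_1(x+t)f_2(x+2t)f_3(x+3t)\,\frac{dt}{t}$$
is unbounded from $L^p\times L^p\times L^p$ to $L^{p/3}$. He also proved divergence of the averages on $m$-dimensional cubes for $m\ge3$ and $p<(2^{m-1}+1)/(m+1)$.

His work was inspired by Christ [1], whose examples give unbounded trilinear maximal operators for every $p<3/2$, with slopes depending on $p$ in place of $1,2,3$. Positive results for the maximal operators are in [3]. The recent preprints [8] and [5] prove that $H_3$ is bounded for $p=3$ and for $2<p<6$, respectively. The latter still cites [2] as the known obstruction. I know of no proof of Demeter's theorem in the literature other than the original one.

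### Results

Put
$$p_*=\log_{16}(256/7)=1.2981\ldots$$
We have $p_0<9/7<p_*$, because $2^7<12^2$ and $7^7<16^5$. Thus Demeter's main theorem follows from the next one, with $F=G=H=f$.

**Theorem 1.** *If $0<p<p_*$, there is $f\in L^p(X)$, $f\ge1$, such that*
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N f(T^nx)\,f(T^{2n}x)\,f(T^{3n}x)=\infty\quad\text{for a.e. }x.$$

Since $f\ge1$, the same function works for all longer Furstenberg averages. We also recover and extend the other two theorems of [2].

**Theorem 2.** *If $0<p<p_*$, there is no constant $C$ such that*
$$\|H_3(f_1,f_2,f_3)\|_{p/3}\le C\,\|f_1\|_p\|f_2\|_p\|f_3\|_p$$
*for all indicator functions $f_j$ of finite unions of bounded intervals.*

**Theorem 3.** *If $m\ge3$ and $0<p<2^{m-1}/m$, there is $f\in L^p(X)$, $f\ge1$, such that*
$$\lim_{N\to\infty}\frac1{N^m}\sum_{\mathbf n\in\{1,\dots,N\}^m}\ \prod_{\epsilon\in\{0,1\}^m\setminus\{0\}}f(T^{\epsilon\cdot\mathbf n}x)=\infty\quad\text{for a.e. }x.$$

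The range in Theorem 3 is strictly larger than Demeter's, since $2^{m-1}>m$. Section 5 shows that a change of base raises $p_*$ to $1.3436\ldots$ in Theorems 1 and 2.

### What is simpler, and what is borrowed

The proof in [2] has five stages:

1. Construct thickened digit sets in $\mathbb R$.
2. Pass to a rational rotation by Riemann sums.
3. Transfer the example to $T$. This step is proved in an appendix, from Halmos's conjugacy theorem and a semicontinuity argument in the weak topology on measure-preserving transformations.
4. Sum over scales, to obtain divergence on a set of positive measure.
5. Sum over translates, to obtain divergence almost everywhere.

We instead construct a periodic sequence that works from *every* starting point, and compose it with an entry time. One sum over scales then gives the function. Stages 2 and 5 disappear, and stage 3 becomes an elementary averaging over one period. We do not need Rokhlin's lemma either, which is the usual alternative tool for transferring such examples (see, for instance, [9]). The proof of Theorem 3 needs no digit sets at all.

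The idea of using digits to make one linear combination of two sets large and others small is taken from [1, 2]; compare the sum-difference examples in [7]. Entry times go back to Kakutani [6] and underlie the standard proof of Rokhlin's lemma. What is new here is the direct argument and the stronger conclusions it gives.

## 2. Proof of Theorem 1

The *mean* of a periodic sequence is its average over one period. The following lemma places any list of such sequences along almost every orbit, below a single integrable function.

**Lemma.** *For $k\ge1$, let $w_k:\mathbb Z\to[0,\infty)$ be periodic with mean at most $3$, and let $L_k$ be a positive integer. There is $g\in L^1(X)$, $g\ge1$, with the following property. For a.e. $x$ and every $k\ge k_0(x)$, there is an integer $r$ such that*
$$g(T^nx)\ge k^{-2}\,w_k(r+n)\qquad(0\le n\le L_k).$$

*Proof.* Since $\mu$ is nonatomic, there are sets $E_k$ with $0<\mu(E_k)\le 2^{-k}/L_k$. By ergodicity, the entry time
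$$\tau_k(x)=\min\{n\ge0:T^nx\in E_k\}$$
is finite almost everywhere. Also $\mu(\tau_k<L_k)\le L_k\,\mu(E_k)\le2^{-k}$. By Borel–Cantelli, for a.e. $x$ and all large $k$ we have $\tau_k(x)\ge L_k$, and hence
$$\tau_k(T^nx)=\tau_k(x)-n\qquad(0\le n\le L_k).\tag{1}$$

As $s$ runs through a period of $w_k$, the average of $\int w_k(s-\tau_k(x))\,d\mu(x)$ is the mean of $w_k$. So this integral is at most $3$ for some $s=s_k$. Therefore
$$g(x)=1+\sum_{k\ge1}k^{-2}\,w_k\bigl(s_k-\tau_k(x)\bigr)$$
is integrable. By (1), it has the required property with $r=s_k-\tau_k(x)$. ∎

**The digits.** Let $k\ge1$ and $Q=16^k$. Let $S$ be the set of integers in $[0,Q)$ whose hexadecimal digits all lie in $\{0,1,2,3\}$. Then $|S|=4^k$ and $|S+S|=7^k$. The three sets
$$A_1=\{-2u:u\in S\},\qquad A_2=S,\qquad A_3=\{2(u+v):u,v\in S\}$$
therefore satisfy
$$\prod_{j=1}^3\frac{Q}{|A_j|}=\Bigl(4\cdot4\cdot\frac{16}{7}\Bigr)^k=Q^{p_*}.\tag{2}$$

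Every integer $r$ with $-Q<r\le0$ can be written as $r=-(4u+v)$ with $u,v\in S$: divide each digit of $-r$ by $4$, with remainder. For $n=2u+v$ we get
$$r+n=-2u\in A_1,\qquad r+2n=v\in A_2,\qquad r+3n=2(u+v)\in A_3.\tag{3}$$

**The function.** The sequence
$$w_k=\sum_{j=1}^3\frac{Q}{|A_j|}\,\mathbf 1_{A_j+Q\mathbb Z}$$
has period $Q$ and mean at most $3$. Reading (3) modulo $Q$ and using (2), we see that for every $r\in\mathbb Z$ there is $n\in\{1,\dots,Q\}$ with
$$w_k(r+n)\,w_k(r+2n)\,w_k(r+3n)\ge Q^{p_*}.\tag{4}$$

Apply the lemma with $L_k=3\cdot16^k$, and put $f=g^{1/p}\in L^p(X)$. Given $N\ge16$, choose $k$ so that $Q=16^k\le N<16Q$. For a.e. $x$ and all large $N$, take $r$ from the lemma and keep only the term $n$ supplied by (4). This gives
$$\frac1N\sum_{n=1}^N f(T^nx)f(T^{2n}x)f(T^{3n}x)\ \ge\ \frac{\bigl(k^{-6}Q^{p_*}\bigr)^{1/p}}{16Q}\ =\ \frac{16^{\,k(p_*/p-1)}}{16\,k^{6/p}}.$$
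Since $p<p_*$, the right side tends to infinity as $N\to\infty$. ∎

## 3. Proof of Theorem 2

With $Q$ and $A_j$ as above, let $f_j$ be the indicator function of $A_j+[3j,\,4j+1]$. The three intervals have lengths $2,3,4$, so (2) gives
$$\|f_1\|_p\|f_2\|_p\|f_3\|_p\le\bigl(24\,Q^{3-p_*}\bigr)^{1/p}.$$

The function $f_1$ is supported in $(-\infty,5]$, and $f_2$ is supported in $[6,\infty)$. So $f_1(x+t)f_2(x+2t)$ vanishes unless $t\ge1$. The integrand defining $H_3$ is therefore nonnegative and has no singularity.

Let $x\in[r,r+1]$, where $r$ is an integer with $-Q<r\le0$. Take $n$ as in (3), so that $0\le n\le -r$. For every $t\in[n+3,n+4]$ we have $t\le2Q$, and $f_j(x+jt)=1$ for $j=1,2,3$. Hence $H_3(f_1,f_2,f_3)\ge1/(2Q)$ on an interval of length $Q$. It follows that
$$\frac{\|H_3(f_1,f_2,f_3)\|_{p/3}}{\|f_1\|_p\|f_2\|_p\|f_3\|_p}\ \ge\ \frac{Q^{3/p}/(2Q)}{(24\,Q^{3-p_*})^{1/p}}\ =\ \frac{Q^{p_*/p-1}}{2\cdot24^{1/p}},$$
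which tends to infinity with $k$. ∎

The same computation rules out the weak-type bound into $L^{p/3,\infty}$.

## 4. Proof of Theorem 3

Now let $Q=2^k$. Apply the lemma with $w_k=Q\,\mathbf 1_{Q\mathbb Z}$ and $L_k=mQ$, and put $f=g^{1/p}$.

Given $N\ge2$, choose $k$ so that $Q\le N<2Q$. For a.e. $x$ and all large $N$, take $r$ from the lemma. Keep only the term
$$\mathbf n=(n_1,Q,\dots,Q),\qquad 1\le n_1\le Q,\quad n_1\equiv-r\pmod Q.$$
For each of the $2^{m-1}$ vertices $\epsilon$ with $\epsilon_1=1$, the integer $r+\epsilon\cdot\mathbf n$ is divisible by $Q$. Hence $f(T^{\epsilon\cdot\mathbf n}x)\ge(Q/k^2)^{1/p}$ at these vertices. All other factors are at least $1$. The average is therefore at least
$$(2Q)^{-m}\,(Q/k^2)^{2^{m-1}/p},$$
which tends to infinity because $2^{m-1}/p>m$. ∎

This proof uses only one face of the cube. That explains the number $2^{m-1}/m$, which is the critical Lebesgue exponent for the Gowers norm $U^{m-1}$; see [4].

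## 5. A larger exponent

Base $16$ was chosen for simplicity. Base $18$ gives more.

**Proposition.** *Theorems 1 and 2 hold with $p_*$ replaced by $3-\log_{18}120=1.3436\ldots$*

*Proof.* Put $Q=18^k$ and use the digits $1,\dots,18$. Each digit is $d=4a+b$ with
$$0\le a\le4,\qquad 0\le b\le3,\qquad 1\le a+b\le6,$$
since $a+b=0$ or $7$ would force $d=0$ or $19$.

The numbers $r=-\sum_{i=0}^{k-1}d_i18^i$ are $Q$ consecutive integers. Each equals $-(4u+v)$, where $u=\sum a_i18^i$ and $v=\sum b_i18^i$. Let $A_1,A_2,A_3$ be the sets of resulting values of $-2u$, $v$ and $2(u+v)$. Their sizes are $5^k$, $4^k$ and $6^k$. So (2) holds with the new exponent, and (3) holds for these $Q$ values of $r$.

These values cover all residues modulo $Q$. The proof of Theorem 1 therefore applies with $18$ in place of $16$. We still have $A_1\subset(-\infty,0]$ and $A_2\subset[0,\infty)$, and
$$0\le n\le-r\le\tfrac{18}{17}(Q-1)\le2Q-4.$$
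So the proof of Theorem 2 applies as well. ∎

We do not claim that any of these exponents is optimal.
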